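\documentclass[aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\nn}{\nonumber}
\newcommand{\So}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{How the mass of a scalar field screens the Resonance Casimir-Polder interaction around a Schwarzschild horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\emph{Resonance Casimir-Polder interaction (RCPI)} is the energy with which two identical atoms exchange an excitation through a quantum field. For a scalar field of mass $m$ near a Schwarzschild horizon, it has been reported to fall as an oscillating inverse square of the separation $L$ when the atomic gap $\omega_0$ exceeds $m$. That result relied on a flat near-horizon metric and an assumed spectral function. Here we use the exact Schwarzschild geometry and allow separations up to the antipode. We prove an explicit bound showing that the \emph{RCPI} is exponentially screened close to the horizon, however large $\omega_0/m$ is. When the Compton wavelength is small compared with the black hole, we obtain the leading behavior in closed form at every angle $\gamma$. At large separation its envelope is $e^{-mL}/[\sqrt{\sin\gamma}\,\sinh(\sqrt2\kappa L)]$, where $\kappa$ is the surface gravity, with a finite focus at the antipode. For any fixed $m>0$ and $\omega_0$, the horizon limit is a positive sum of Yukawa potentials on the sphere, whose smallest mass lies between $(m^2+2\sqrt2\kappa m)^{1/2}$ and $m+\sqrt2\kappa$.
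\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Neutral atoms exert forces on one another because they couple to the same fluctuating field. This \emph{Casimir-Polder interaction} \cite{CP,Passante} depends on how the field propagates between the atoms, so it carries information about their motion and about the spacetime. Interatomic energies have accordingly been computed for uniformly accelerated atoms \cite{Rizzuto,ZPR}, in de Sitter spacetime \cite{Tian} and outside a black hole \cite{MKM,ZhouYu}.

When two identical atoms share one excitation, an interaction appears already at second order in the coupling. This is the \emph{RCPI}. In the \emph{open quantum system} description \cite{BF,Tian} it is the part of the Lamb shift that depends on the separation. For a massless field, Zhou and Yu found that it is the same in the Boulware, Unruh and Hartle-Hawking states \cite{ZhouYu}. Singha found a $1/L^2$ law when the separation $L$ exceeds the proper distance $l$ to the horizon, but cautioned that the flat near-horizon metric cannot be trusted there \cite{Singha}.

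The work closest to ours is that of Chatterjee, Saha and Singha \cite{CSS}. For a field of mass $m$ and atoms of gap $\omega_0$, they give the shift of the symmetric state as
\begin{equation}\label{old}
-\frac{\lambda^2}{4\pi L\sqrt{1+L^2/4l^2}}\cos\Big(2l\sqrt{\omega_0^2-m^2}\,\sinh^{-1}\frac{L}{2l}\Big),
\end{equation}
where $\lambda$ is the coupling and the cosine becomes a decaying exponential for $m>\omega_0$. In both cases the envelope is a power of $L$ for $L\gg l$. Equation (\ref{old}) comes from inserting a mass gap into the massless spectral function, a prescription later used for rotating atoms as well \cite{SSC}. The true spectral function of accelerated atoms has no such gap \cite{Takagi}. Zhou, Hu and Yu computed it for two detectors in flat spacetime and used it to study their entanglement dynamics \cite{ZHY}.

In this paper we determine the \emph{RCPI} for a massive field without replacing the Schwarzschild metric by a flat one. Our main results are the screening bound (\ref{bound}), the closed formula (\ref{heavy}) for heavy fields, and the horizon limit (\ref{static}) for arbitrary mass. To our knowledge all three are new. They show that (\ref{old}) fails at large separation, and they reach the angles that Refs.~\cite{Singha,CSS} had to exclude.

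Our tools are classical. Complex angular momentum is well established for black holes \cite{AT}, and the Regge poles of a massive field were studied for frequencies above the mass in Ref.~\cite{DFR}. We need frequencies below the mass. The idea of confining poles by an integral identity along a complex radial direction comes from potential scattering \cite{Regge}, and our rescaling argument is adapted from Weyl-Titchmarsh theory \cite{Bennewitz}. Correlators of heavy fields on the bifurcation surface were treated by a short-distance expansion in Ref.~\cite{FF}.

The paper is arranged as follows. In section \ref{dyn} we express the shifts through the retarded Green function. In section \ref{field} we write this function as a contour integral and find a region free of poles. In section \ref{rcpi} we derive the bound and then evaluate the \emph{RCPI} in three cases. Section \ref{disc} discusses the results and their limits.

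\section{Dynamics of the two-atom system}\label{dyn}

We set $\hbar=c=1$. Two atoms with states $|g\rangle,|e\rangle$ and proper gap $\omega_0>0$ are held at the same radius $r$, an angle $\gamma\in(0,\pi]$ apart. They have the same redshift, so they share a proper time $\tau$ for every $\gamma$. They interact with a minimally coupled real scalar field through
\begin{equation}
\mathcal H_{\rm int}=\lambda\big[\sigma_2^{(1)}\Phi(x_1)+\sigma_2^{(2)}\Phi(x_2)\big].
\end{equation}
The field is in a stationary, spherically symmetric state. Tracing it out at order $\lambda^2$ gives a master equation with a Lamb-shift Hamiltonian \cite{BF}.

\subsection{Shifts of the entangled states}

Let $\mathcal G(\omega')$ be the Fourier transform in $\tau$ of $\langle\Phi(x_1(\tau))\Phi(x_2(0))\rangle$. The separation-dependent shifts of the states $(|eg\rangle\pm|ge\rangle)/\sqrt2$ are \cite{Tian,Singha,CSS}
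\begin{equation}
\delta E_S=-\delta E_A=-\frac{\lambda^2}{2\pi}\,\mathcal P\!\int_{-\infty}^{\infty} d\omega'\,\mathcal G(\omega')\Big(\frac1{\omega'-\omega_0}+\frac1{\omega'+\omega_0}\Big).
\end{equation}
Changing the sign of $\omega'$ in the second term turns the integrand into $[\mathcal G(\omega')-\mathcal G(-\omega')]/(\omega'-\omega_0)$. The numerator is real and is the transform of the field commutator. Therefore
\begin{equation}\label{shift}
\delta E_S=-\delta E_A=-\lambda^2\re D,\qquad
D=i\int_0^\infty d\tau\,e^{i(\omega_0+i0)\tau}\big\langle[\Phi(x_1(\tau)),\Phi(x_2(0))]\big\rangle .
\end{equation}
Thus $D$ is the retarded Green function at the atomic frequency. This is the known fact that the \emph{RCPI} is due to radiation reaction and does not depend on the state of the field \cite{Rizzuto,ZhouYu}.

\section{Massive scalar field in the Schwarzschild metric}\label{field}

The line element is
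\begin{equation}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad f=1-r_s/r,
\end{equation}
and $\kappa=1/2r_s$. The atoms radiate at the Killing frequency $\omega=\omega_0\sqrt f$. We define
\begin{equation}
y=\frac r{r_s}-1,\qquad \mu=mr_s,\qquad w=\omega r_s,\qquad \nu=2w,\qquad L=r_s\gamma .
\end{equation}
Note that $L$ is the arc length measured on the horizon. The proper distance $l=r_s\int_0^y\sqrt{1+1/y'}\,dy'$ satisfies $\sqrt f\le\sqrt y\le\kappa l$. Near the horizon $\sqrt f\simeq\kappa l$ and $\nu\simeq\omega_0l$. Whenever we work in the Schwarzschild metric we assume
\begin{equation}\label{cond}
3\omega^2\le m^2 .
\end{equation}
For any $m>0$ and any $\omega_0$ this holds once $\kappa l\le m/(\sqrt3\,\omega_0)$.

For angular momentum $\ell$ the radial Klein-Gordon equation is
\begin{equation}\label{radial}
-[y(1+y)u']'+Wu=\big(p^2+\tfrac14\big)u,\qquad W=\mu^2(1+y)^2-\frac{w^2(1+y)^3}{y},
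\end{equation}
where $p=i(\ell+\frac12)$. We allow any complex $p$ with $\re p\ge0$. The Frobenius solutions at the horizon are $u_\pm=y^{\pm iw}[1+O(y)]$, and $u_-$ is ingoing. The solution $u_\infty$ that decays at infinity obeys
\begin{equation}\label{infty}
u_\infty'/u_\infty=-\sqrt{\mu^2-w^2}+O(1/y),\qquad |y|\to\infty,\quad|\arg y|\le\pi/2 .
\end{equation}
All three solutions are entire in $p^2$ and continue analytically to $|\arg y|<\pi$ \cite{Olver}.

We write $u_\infty=c_+u_++c_-u_-$ and define the reflection coefficient $R=c_-/c_+$. Its poles are the Regge poles. Since $y(1+y)(u_-'u_+-u_-u_+')=-2iw$, the mode expansion of the retarded function is
\begin{equation}\label{modes}
D=\frac{\sqrt f}{r_s}\sum_{\ell=0}^\infty\frac{2\ell+1}{4\pi}P_\ell(\cos\gamma)\,g\big|_{p=i(\ell+1/2)},\qquad g=\frac{i}{2w}\,u_-(u_++Ru_-).
\end{equation}
The solutions are evaluated at the position of the atoms, and the sum is a distribution on the sphere.

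We shall also use $\xi=\ln y$ and $v=\sqrt{1+y}\,u$. In these variables (\ref{radial}) reads
\begin{equation}\label{veq}
v_{\xi\xi}=Uv,\qquad U=\mu^2y(1+y)-w^2(1+y)^2-\frac{p^2y}{1+y}+\frac{y}{4(1+y)^2}.
\end{equation}
The horizon solutions satisfy
\[
v_\pm(\xi)=e^{\pm iw\xi}+\int_{-\infty}^\xi d\xi'\,\frac{\sin w(\xi-\xi')}{w}\,(U+w^2)\,v_\pm(\xi').
\]
Let $B$ be the supremum of $|U+w^2|/y'$ over $0<y'\le y$. The kernel is at most $\xi-\xi'$ in modulus, so the $n$th iterate is at most $(By)^n/(n!)^2$. Summing the iterates gives
\begin{equation}\label{growth}
|u_\pm|\le e^{2\sqrt{By}} .
\end{equation}
Grouping the terms of (\ref{veq}) in two ways, we find
\begin{align}
B&\le|p|^2+\mu^2-2w^2+(\mu^2-w^2)y+\tfrac14,\label{B1}\\
B&\le|p^2-\mu^2|+2\mu^2y+2w^2+\tfrac14.\label{B2}
\end{align}

\subsection{Reflection coefficient at complex angular momentum}

We follow the flux of $u=u_\infty$ along a ray $y=te^{-i\psi}$, $t>0$. On this ray $|y^{\pm iw}|=e^{\pm w\psi}$. As $t\to0$, both $\im[y(1+y)\bar uu']$ and $\im(\bar v v_\xi)$ therefore tend to
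\begin{equation}\label{flux}
F_\psi=w\big(|c_+|^2e^{2w\psi}-|c_-|^2e^{-2w\psi}\big).
\end{equation}
If $F_\psi>0$, then $c_+\neq0$ and $|R|<e^{2w\psi}$. We apply this to two rays.

First take $\psi=\pi/2$ and write $p=\alpha-iJ$ with $\alpha,J$ real. Substituting $y=-it$ in (\ref{veq}) gives
\begin{equation}\label{square}
-\frac{\im U}{t}=\mu^2-2w^2-\alpha^2+\frac{(J-\alpha t)^2}{1+t^2}+\frac{1-t^2}{4(1+t^2)^2}.
\end{equation}
The last term has its minimum $-1/32$ at $t^2=3$. When the radicand is positive, we define
\begin{equation}
a_*=\sqrt{\mu^2-2w^2-\tfrac1{32}} .
\end{equation}
For $\alpha\le a_*$ we then have $\im U<0$, except possibly at one point. Since $t\,\partial_t\im(\bar vv_\xi)=\im U\,|v|^2$, the flux decreases with $t$. By (\ref{infty}) it equals $|v|^2[\sqrt{\mu^2-w^2}\,t+O(1)]$ at large $t$, which is positive. Hence $F_{\pi/2}>0$.

Next take $\psi=\pi/3$, where $u$ decays exponentially. Equation (\ref{radial}) gives
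\[
\partial_t\im[y(1+y)\bar uu']=-t^2|u_t|^2\sin\psi+\im\big[e^{-i\psi}(W-p^2-\tfrac14)\big]|u|^2 .
\]
We have $W=-w^2/y+(\mu^2-3w^2)+(2\mu^2-3w^2)y+(\mu^2-w^2)y^2$. Its first and last terms become real on multiplication by $e^{-i\pi/3}$. Integrating over $t$, we obtain
\begin{align}
F_{\pi/3}={}&\frac{\sqrt3}{2}\int_0^\infty dt\,\Big\{t^2|u_t|^2-\tfrac14|u|^2+\big[\mu^2-3w^2+(2\mu^2-3w^2)t\big]|u|^2\Big\}\nn\\
&+\im(e^{-i\pi/3}p^2)\int_0^\infty dt\,|u|^2 .
\end{align}
The first two terms integrate to $\int|tu_t+u/2|^2dt\ge0$, which is Hardy's inequality. The square bracket is positive by (\ref{cond}). The last term is nonnegative if $p=0$ or $\pi/3\le|\arg p|\le\pi/2$. For these $p$ we get $F_{\pi/3}>0$.

Together, the two rays show that $R$ has no pole and that
\begin{equation}\label{Rbound}
|R|<e^{\pi w}\qquad\text{if}\quad \re p\le a_*,\quad\text{or}\quad|\arg p|\ge\pi/3,\quad\text{or}\quad p=0 .
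\end{equation}

\subsection{Retarded function as a contour integral}

The Yukawa potential on the unit sphere, that is, the kernel of $(-\nabla^2+p^2+\frac14)^{-1}$, is
\begin{equation}\label{sphere}
\So_p(\gamma)=\frac{P_{-1/2+ip}(-\cos\gamma)}{4\cosh\pi p}
=\frac{\sqrt2}{4\pi}\int_\gamma^\pi\frac{\cosh p(\pi-\varphi)}{\cosh\pi p}\,\frac{d\varphi}{\sqrt{\cos\gamma-\cos\varphi}} .
\end{equation}
The second form is the Mehler-Dirichlet integral \cite{DLMF}, read as a limit at $\gamma=\pi$. For $\re p=\alpha\ge a>0$, the ratio of hyperbolic cosines has modulus at most $e^{-\alpha\varphi}(1+e^{-2a(\pi-\varphi)})/(1-e^{-2\pi a})$. For $p=a$ it is at most $2e^{-a\varphi}$. Since $\varphi\ge\gamma$,
\begin{equation}\label{Sbound}
|\So_p(\gamma)|\le\coth(\pi a)\,e^{-(\alpha-a)\gamma}\So_a(\gamma),\qquad \So_a(\gamma)\le2e^{-a\gamma}\So_0(\gamma).
\end{equation}
The function $\So_0$ is finite on $(0,\pi]$ and grows only logarithmically as $\gamma\to0$.

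Let $C_a$ be the upward contour made of the segment $\re p=a$, $|\im p|\le\sqrt3a$ and the two rays $\arg p=\pm\pi/3$, $\re p\ge a$. We take either $a=0$ or $a=a_*$. By (\ref{Rbound}), $g$ is analytic on and to the left of the image of $C_a$ in the $p^2$ plane. This region contains all the points $-(\ell+\frac12)^2$.

In the same region $g=O(1/|p|)$ at large $p$, for fixed values of the other parameters. To see this, put $s=2\sinh^{-1}\sqrt y$ and $\chi=\sqrt{\sinh s}\,u$. Equation (\ref{radial}) becomes a Schr\"odinger equation with energy $p^2$. Its potential is $-(\nu^2+\frac14)/s^2$ plus a real continuous function on $[0,\infty)$ that is bounded below. The standard large-energy estimates \cite{Olver,Bennewitz} give the logarithmic derivatives $\pm\sqrt{-p^2}\,[1+o(1)]$ for the ingoing and decaying solutions. Hence $g\simeq[-4p^2y(1+y)]^{-1/2}$.

Cauchy's formula now gives
\[
g\big|_{p=i(\ell+1/2)}=\frac1{\pi i}\int_{C_a}\frac{g\,p\,dp}{p^2+(\ell+\frac12)^2}.
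\]
We insert this in (\ref{modes}). Against a smooth test function the sum and integral converge absolutely, and the sum over $\ell$ produces $\So_p$. Thus
\begin{equation}\label{exact}
D=\frac{\sqrt f}{\pi i\,r_s}\int_{C_a}g\,\So_p(\gamma)\,p\,dp .
\end{equation}
By (\ref{Sbound}) this exact expression converges exponentially for every $\gamma>0$.

It simplifies when $L>4l$. The products $u_+u_-$ and $u_-^2$ are entire in $p$. To the right of $C_a$ we have $|p|\le2\alpha$, so (\ref{growth}) and (\ref{B1}) bound them by a constant times $e^{4\alpha l/r_s}$. Since $\So_p$ decays as $e^{-\alpha L/r_s}$, closing the contour to the right shows that they contribute nothing. With $M=(i/2w)(1+R)$ we obtain
\begin{equation}\label{main}
D=\frac{1}{2\pi\omega_0r_s^2}\int_{C_a}R\,u_-^2\,\So_p(\gamma)\,p\,dp
=\frac{\sqrt f}{\pi i\,r_s}\int_{C_a}M\,u_-^2\,\So_p(\gamma)\,p\,dp .
\end{equation}
Any constant may be added to $M$ without changing the integral. The second form is useful for small $w$, because $u_\infty\propto u_0+Mu_-$ with $u_0=(i/2w)(u_+-u_-)$. The solution $u_0$ is analytic at $w=0$, where it behaves as $-\ln y$.

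\subsection{Rescaling near the horizon}\label{scaling}

To take limits in (\ref{main}) we put $y=\epsilon Y$ and $Z=\epsilon(p^2-\mu^2)$. The radial equation becomes
\begin{align}
&-[Y(1+\epsilon Y)u_Y]_Y+Vu=Zu,\nn\\
&V=-\frac{w^2}{Y}-\big(3w^2+\tfrac14\big)\epsilon+(2\mu^2-3w^2)\epsilon^2Y+(\mu^2-w^2)\epsilon^3Y^2 .\label{scaled}
\end{align}
A tilde marks quantities defined with $Y$ in place of $y$. Thus $\tilde u_\pm=\epsilon^{\mp iw}u_\pm$, $\tilde R=\epsilon^{-2iw}R$ and
\begin{equation}\label{Mscale}
M=\epsilon^{2iw}\tilde M+\frac{i}{2w}\big(1-\epsilon^{2iw}\big).
\end{equation}

Consider a sequence of parameters with $\epsilon\to0$ and $\sqrt2\mu\epsilon\to\Omega\in[0,\infty)$, along which $w$ and $Z$ converge. The limit of $w$ may be zero. If $\Omega=0$, we require the limit of $Z$ to be nonreal. The limiting equation is
\begin{equation}\label{osc}
-(Yu_Y)_Y+(\Omega^2Y-w^2/Y)u=Zu .
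\end{equation}
We must check that the condition at infinity survives the limit. Normalize $u=u_\infty$ by $|u|^2+|u_Y|^2=1$ at a fixed point $Y_0$. Integration by parts gives
\[
\int_{Y_0}^\infty dY\,\big[Y(1+\epsilon Y)|u_Y|^2+(V-Z)|u|^2\big]=-Y_0(1+\epsilon Y_0)\,\bar uu_Y\big|_{Y_0}.
\]
If the limit of $Z$ is nonreal, the imaginary part bounds $\int_{Y_0}^\infty|u|^2dY$ uniformly. If $\Omega>0$, the real part does so, because $V-\re Z\ge1$ beyond a sufficiently large $Y_0$.

Every subsequence has a further subsequence along which the data at $Y_0$ converge. The solutions then converge locally to a nonzero solution of (\ref{osc}), which is square integrable at infinity by Fatou's lemma. Up to a factor there is only one such solution. The basis $\tilde u_0,\tilde u_-$ also converges, since the Frobenius series are analytic in the parameters. Hence $\tilde M$ tends to the coefficient $M_\Omega=(i/2w)(1+R_\Omega)$ of equation (\ref{osc}). As the sequence was arbitrary, the convergence is locally uniform away from the poles of $M_\Omega$.

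For $\Omega>0$ the decaying solution is $Y^{iw}e^{-\Omega Y}\mathsf U(\frac12+iw-Z/2\Omega,1+i\nu,2\Omega Y)$, where $\mathsf U$ is Tricomi's function. For $\Omega=0$ it is $K_{i\nu}(2\sqrt{-ZY})$. Their expansions at small $Y$ \cite{DLMF} give
\begin{equation}\label{ROmega}
R_\Omega=(2\Omega)^{-i\nu}\frac{\Gamma(i\nu)\,\Gamma(\frac12-iw-Z/2\Omega)}{\Gamma(-i\nu)\,\Gamma(\frac12+iw-Z/2\Omega)},\qquad
R_0=(-Z)^{-i\nu}\frac{\Gamma(i\nu)}{\Gamma(-i\nu)} .
\end{equation}
In particular $M_0$ is finite for nonreal $Z$, also at $w=0$.

This yields a uniform estimate. For $w$ in any bounded range there is a constant $N$ such that
\begin{equation}\label{uniform}
|\tilde M|\le N+\big|\ln|Z|\big|\qquad\text{if}\quad|p^2-\mu^2|\ge N(1+\mu),\quad\frac\pi3\le|\arg(p^2-\mu^2)|\le\frac{11\pi}{12},
\end{equation}
whatever the scale $\epsilon$. To prove it, first choose $\epsilon=1/|p^2-\mu^2|$, so that $|Z|=1$. If no $N$ worked, there would be a sequence with $\epsilon\to0$, $\mu\epsilon\to0$ and $\tilde M\to\infty$, with $w$ convergent and $Z$ tending to a nonreal limit. This contradicts $\tilde M\to M_0$. By (\ref{Mscale}), passing to another scale changes $|\tilde M|$ by at most $|\ln|Z||$.

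\section{\emph{RCPI} between the two atoms}\label{rcpi}

We first bound the interaction without taking any limit. Suppose that $a_*\ge1$ and $L>5l$, and use the first form of (\ref{main}) with $a=a_*$.

Since $L\le\pi r_s$, we have $y\le(\kappa l)^2<1/10$. On the contour $|p|\le2\alpha$ and $\alpha\ge a_*\ge1$. Also $\mu^2-2w^2\le\frac{33}{32}\alpha^2$, and (\ref{cond}) gives $\mu^2-w^2\le2(\mu^2-2w^2)$. Equation (\ref{B1}) then gives $B<(5\alpha/2)^2$, so that $|u_-|^2\le e^{5\alpha l/r_s}$. Put $d=(L-5l)/r_s$. From (\ref{Rbound}) and (\ref{Sbound}),
\[
|D|\le\frac{\coth\pi}{\pi\omega_0r_s^2}\,\So_0(\gamma)\,e^{\pi w-a_*d}\int_{C_{a_*}}e^{-(\alpha-a_*)d}\,|p|\,|dp| .
\]
The segment contributes at most $4\sqrt3a_*^2$ to the integral, and the rays contribute $8(a_*/d+1/d^2)$. The total is less than $8(a_*+1/d)^2$. We also have $8\coth\pi<3\pi$ and $w\le\omega_0l/2$. We have therefore proved
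\begin{equation}\label{bound}
|\delta E_{S,A}|\le\frac{3\lambda^2}{\omega_0}\Big(m_*+\frac1{L-5l}\Big)^2\So_0(\gamma)\,\exp\Big[\frac{\pi\omega_0l}{2}-m_*(L-5l)\Big],
\end{equation}
where
\begin{equation}
m_*=\frac{a_*}{r_s}=\sqrt{m^2-2f\omega_0^2-\kappa^2/8}\,.
\end{equation}
The only conditions are $3f\omega_0^2\le m^2$, $m_*r_s\ge1$ and $L>5l$. The gap enters the decay rate only through $f\omega_0^2$, which vanishes at the horizon. Nothing special happens at $\omega_0=m$. We now find the interaction itself in three cases.

\subsection{Case-I, the flat near-horizon metric}

For a direct comparison with (\ref{old}), we first use the Rindler metric, as Ref.~\cite{CSS} does. Here $\nu=\omega_0l$. For transverse momentum $\mathbf k$, the ingoing and decaying modes at the atoms are $I_{-i\nu}(x)$ and $K_{i\nu}(x)$ with $x=l\sqrt{k^2+m^2}$. Hence
\[
D=l\int\frac{d^2k}{(2\pi)^2}\,e^{i\mathbf k\cdot\mathbf L}\,I_{-i\nu}(x)K_{i\nu}(x).
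\]
We use $2I_{-i\nu}(x)K_{i\nu}(x)=\int_0^\infty z^{-1}e^{-z-x^2/2z}I_{-i\nu}(z)\,dz$ \cite{GR}. The $\mathbf k$ integral is then Gaussian, and
\begin{equation}\label{rindler}
D=\frac1{4\pi l}\int_0^\infty dz\,\exp\Big[-z\Big(1+\frac{L^2}{2l^2}\Big)-\frac{m^2l^2}{2z}\Big]I_{-i\nu}(z).
\end{equation}
At $m=0$ the formula $\int_0^\infty e^{-z\cosh\eta}I_{-i\nu}(z)\,dz=e^{i\nu\eta}/\sinh\eta$ reproduces (\ref{old}), in agreement with Refs.~\cite{Rizzuto,Singha}.

For $m>0$ we use Poisson's integral \cite{DLMF},
\[
e^{-z}I_{-i\nu}(z)=\frac{(z/2)^{-i\nu}}{\sqrt\pi\,\Gamma(\frac12-i\nu)}\int_{-1}^1dt\,(1-t^2)^{-1/2-i\nu}e^{-z(1-t)} .
\]
Replacing the last exponential by $1$ gives $(z/2)^{-i\nu}/\Gamma(1-i\nu)$, with an error of at most $z\sqrt{\cosh\pi\nu}$. Inserting this in (\ref{rindler}), we find
\begin{equation}\label{tail}
D=\frac{ml}{2\pi L}\Big(\frac{2L}{ml^2}\Big)^{i\nu}\frac{K_{1-i\nu}(mL)}{\Gamma(1-i\nu)}+\mathcal E,\qquad
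|\mathcal E|\le\sqrt{\cosh\pi\nu}\;\frac{m^2l^3}{2\pi L^2}K_2(mL).
\end{equation}
As $L\to\infty$, the \emph{RCPI} oscillates in $\ln L$ with an envelope proportional to $L^{-3/2}e^{-mL}$. This holds for $\omega_0>m$, $\omega_0=m$ and $\omega_0<m$ alike. So (\ref{old}) fails at large $L$ for every $m>0$, even in the metric for which it was proposed.

\subsection{Case-II, $mr_s\gg1$ at any angle}

We return to the exact metric and define
\begin{equation}
q=2\sqrt2\,m(r-r_s)\simeq\sqrt2\kappa ml^2,\qquad\beta=\gamma/\sqrt2=\sqrt2\kappa L .
\end{equation}
Let $\mu\to\infty$ at fixed $\gamma\in(0,\pi]$, with $\nu$ and $q$ bounded above but otherwise arbitrary. Either may be as small as we like, so $\omega_0/m$ can take any positive value. We choose $\epsilon=1/\mu$ and write $p=\mu+\zeta$. Then $\Omega=\sqrt2$, $q=2\Omega Y$ and $Z=2\zeta+\zeta^2/\mu$. To prove a limit uniformly in $\nu$ and $q$, it suffices to treat sequences along which both converge.

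In (\ref{main}) we may replace $Mu_-^2$ by $\tilde M\tilde u_-^2$, because by (\ref{Mscale}) they differ by a constant times $u_-^2$. We then translate $C_0$ to the wedge
\[
C':\quad\zeta=-n_0+te^{\pm i\pi/3},\qquad t\ge0,
\]
where $n_0$ is a large constant. For large $\mu$ no pole is crossed, as we now check. Points with $\re\zeta\le-1$ are covered by (\ref{Rbound}), since $a_*=\mu-O(1/\mu)$. All other points between the contours have $|\im\zeta|\ge\sqrt3(\re\zeta+n_0)$. For them $|\zeta|\ge\sqrt3(n_0-1)$ and $\pi/3\le|\arg\zeta|\le7\pi/12$. Now $p^2-\mu^2=\zeta(p+\mu)$ with $|p+\mu|\ge\mu$, and $\arg(p+\mu)$ has the sign of $\arg\zeta$ and modulus at most $\pi/3$. So (\ref{uniform}) covers these points when $n_0$ is large. It also shows that the ends of the contour contribute nothing. Therefore
\begin{equation}\label{wedge}
\frac{D}{m\sqrt f\,\So_\mu(\gamma)}=\frac1{\pi i}\int_{C'}\tilde M\,\tilde u_-^2\,\frac{\So_{\mu+\zeta}(\gamma)}{\So_\mu(\gamma)}\Big(1+\frac\zeta\mu\Big)d\zeta .
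\end{equation}

We take the limit under the integral, after factoring out the phase $Y^{-i\nu}$ of $\tilde u_-^2$. The factors behave as follows.
\begin{itemize}
\item By section \ref{scaling}, $\tilde M\to M_{\sqrt2}(2\zeta)$. The convergence is uniform on the compact part of $C'$ with $\re\zeta\le-1$, where (\ref{ROmega}) has no pole. On the rest of $C'$, (\ref{uniform}) allows only logarithmic growth.
\item The function $Y^{i\nu}\tilde u_-^2$ converges, also when $Y\to0$. By (\ref{growth}) and (\ref{B2}) it is bounded by a constant times $\exp(4\sqrt{2Y|\zeta|}+4|\zeta|\sqrt{Y/\mu})$.
\item The integral (\ref{sphere}) concentrates at $\varphi=\gamma$, so $\So_{\mu+\zeta}/\So_\mu\to e^{-\zeta\gamma}$. At $\gamma=\pi$ this follows from $\So_p=1/(4\cosh\pi p)$. By (\ref{Sbound}) with $a=\mu-n_0$, the ratio is bounded by a constant times $e^{-\gamma\re\zeta}$.
\end{itemize}
Dominated convergence therefore applies.

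We evaluate the limiting integral for $\nu>0$; the value at $\nu=0$ follows by continuity. By the reflection formula for $\Gamma$ and Stirling's formula, $R_{\sqrt2}$ is uniformly bounded on the segments $\re\zeta=\sqrt2j$, $j=1,2,\dots$, inside the wedge. We may thus close the contour to the right. The poles are at $Z_n=2\zeta_n=\sqrt2(2n+1-i\nu)$, $n=0,1,\dots$. There $\tilde u_-=Y^{-iw}e^{-q/2}L_n^{(-i\nu)}(q)/L_n^{(-i\nu)}(0)$, where $L_n^{(-i\nu)}$ is a Laguerre polynomial. Equation (\ref{ROmega}) gives the polar part
\[
M_{\sqrt2}\,\tilde u_-^2\simeq\frac{2\sqrt2\,q^{-i\nu}e^{-q}}{Z_n-Z}\,\frac{n!\,[L_n^{(-i\nu)}(q)]^2}{\Gamma(n+1-i\nu)} .
\]
The sum of residues is the Hille-Hardy series \cite{DLMF},
\begin{equation}
2\sqrt2\,q^{-i\nu}e^{-q}\sum_{n=0}^\infty\frac{n!\,[L_n^{(-i\nu)}(q)]^2}{\Gamma(n+1-i\nu)}\,e^{-(2n+1-i\nu)\beta}
=\frac{\sqrt2\,e^{-q\coth\beta}}{\sinh\beta}\,I_{-i\nu}\Big(\frac q{\sinh\beta}\Big).
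\end{equation}
The function $z^{i\nu}I_{-i\nu}(z)$ has no zero for $z\ge0$. Indeed $I_0>0$, and for $\nu>0$ the Wronskian of $I_{-i\nu}$ with its complex conjugate is nonzero. The error is therefore small in relative terms, and we arrive at
\begin{equation}\label{heavy}
\delta E_S=-\delta E_A=-\sqrt2\,\lambda^2\kappa ml\;\So_{mr_s}(\gamma)\,\frac{e^{-q\coth\beta}}{\sinh\beta}\,
\re\Big[(1+o(1))\,I_{-i\nu}\Big(\frac q{\sinh\beta}\Big)\Big].
\end{equation}
The term $o(1)$ tends to zero as $mr_s\to\infty$, uniformly for bounded $\nu$ and $q$.

For $\gamma<\pi$, Laplace's method in (\ref{sphere}) gives $\So_\mu\simeq e^{-\mu\gamma}/\sqrt{8\pi\mu\sin\gamma}$. If also $q\to0$, equation (\ref{heavy}) becomes elementary:
\begin{equation}\label{elementary}
\delta E_S\simeq-\frac{\lambda^2l}{4}\sqrt{\frac{m}{\pi r_s^3\sin\gamma}}\,\sqrt{\frac{\sinh\pi\nu}{\pi\nu}}\;\frac{e^{-mL}}{\sinh(\sqrt2\kappa L)}
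\cos\Big[\nu\ln\frac{2\sinh(\sqrt2\kappa L)}{q}+\arg\Gamma(1+i\nu)\Big].
\end{equation}
For small $\gamma$ this agrees in amplitude and phase with the large-$L$ form of (\ref{tail}), which was derived independently. At the antipode $\So_\mu=1/(4\cosh\pi\mu)$, so (\ref{heavy}) stays finite. Its prefactor there is larger by a factor of order $\sqrt{mr_s}$ than at a generic angle.

\subsection{Case-III, $l\to0$ at any mass}

Finally we fix $m>0$, $\omega_0$ and $\gamma$, and lower the atoms toward the horizon. Then $w\to0$, and (\ref{radial}) becomes the eigenvalue equation of
\begin{equation}
T=-\partial_y\,y(1+y)\,\partial_y+\mu^2(1+y)^2
\end{equation}
on $L^2(0,\infty)$, with regularity at $y=0$. This operator is self-adjoint, and its spectrum is discrete because the potential grows without bound. We denote its eigenvalues by $p_n^2+\frac14$ and its real normalized eigenfunctions by $\phi_n$.

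With $c=\sqrt2\mu$, integration by parts gives
\[
\big\langle u,\big(T-\mu^2-c-\tfrac14\big)u\big\rangle=\int_0^\infty dy\,\big[y|u'+cu|^2+|yu'+u/2|^2+\mu^2y^2|u|^2\big]\ge0 .
\]
On the other hand, the trial function $e^{-cy}$ has mean value $\langle T\rangle=\mu^2+c+\frac34$. Hence the lowest eigenvalue satisfies
\begin{equation}\label{range}
m^2+2\sqrt2\kappa m\;\le\;(p_0/r_s)^2\;\le\;(m+\sqrt2\kappa)^2 .
\end{equation}

We use the second form of (\ref{main}) on $C_0$. Since $w\ln y\to0$, we have $u_-^2\to1$. On bounded parts of $C_0$, $M$ converges uniformly to its value at $w=0$. This is because $u_\infty$, $u_0$ and $u_-$ are continuous in $(w,p)$, and the limiting poles $p_n>0$ lie off the contour. At large $p$, equation (\ref{uniform}) with $\epsilon=1$, together with (\ref{growth}) and (\ref{Sbound}), gives an integrable majorant. We may therefore set $w=0$ and $u_-^2=1$ under the integral.

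At $w=0$ we have $u_\infty\propto-\ln y+M+o(1)$ as $y\to0$, so $M$ is the Weyl-Titchmarsh function of $T$. It has the standard representation \cite{Titchmarsh}
\[
M=b_0+b_1p^2+\sum_n\phi_n(0)^2\Big(\frac1{p_n^2-p^2}-\frac1{p_n^2}\Big),\qquad\sum_n\frac{\phi_n(0)^2}{p_n^4}<\infty,
\]
with constants $b_0,b_1$. On $C_0$ we have $|p_n^2-p^2|\ge p_n^2$, so we can integrate term by term. Polynomial terms give zero, and each pole gives one Yukawa potential. The result is
\begin{equation}\label{static}
\lim_{l\to0}\frac{\delta E_S}{l}=-\lim_{l\to0}\frac{\delta E_A}{l}=-2\lambda^2\kappa^2\sum_{n=0}^\infty\phi_n(0)^2\,\So_{p_n}(\gamma).
\end{equation}

For real $p$, the function $P_{-1/2+ip}(-\cos\gamma)={}_2F_1(\frac12+ip,\frac12-ip;1;\cos^2\frac\gamma2)$ is a power series with positive coefficients. Every term of the sum is therefore positive and decreases with $\gamma$. The limiting potential is attractive in the symmetric state, does not oscillate, and does not depend on $\omega_0$. Its smallest Yukawa mass is $p_0/r_s$, which by (\ref{range}) is strictly greater than $m$.

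\section{Discussions}\label{disc}

For inertial atoms, the condition $\omega_0>m$ lets a real quantum travel between them over any distance. Near a horizon the emitted quantum has the redshifted energy $\omega_0\sqrt f$. When this is well below $m$, the quantum falls into the black hole after a limited excursion along the horizon, and an atom farther away is reached only by tunneling. The bound (\ref{bound}) makes this picture quantitative in the exact geometry. The threshold at $\omega_0=m$ found in Ref.~\cite{CSS} belongs to the inertial limit, and the $1/L^2$ tail does not survive a nonzero mass.

In the regime of Case-II we have $m_*/m\to1$, so (\ref{heavy}) shows that the decay rate in the bound is asymptotically optimal. Equation (\ref{heavy}) also contains two effects that a flat metric cannot produce. The curvature of the horizon replaces $L^{-1/2}$ by $(r_s\sin\gamma)^{-1/2}$ and focuses the interaction at the antipode. The growth of the spheres with height replaces $1/L$ by $\sqrt2\kappa/\sinh(\sqrt2\kappa L)$. At separations comparable with $r_s$, the \emph{RCPI} therefore distinguishes a black hole from uniform acceleration and from a thermal bath in flat spacetime. The latter comparison was the question raised in Ref.~\cite{Singha}.

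Our results hold at second order in $\lambda$, for static atoms at equal radii. The constants in (\ref{bound}) are not optimized, and we have not estimated the rates of convergence in (\ref{heavy}) and (\ref{static}). We have also not treated redshifted gaps above $m/\sqrt3$, so the height at which screening ends remains open.

\begin{thebibliography}{99}
\bibitem{CP} H. B. G. Casimir and D. Polder, Phys. Rev. \textbf{73}, 360 (1948).
\bibitem{Passante} R. Passante, arXiv:1812.05078.
\bibitem{Rizzuto} L. Rizzuto, M. Lattuca, J. Marino, A. Noto, S. Spagnolo, W. Zhou and R. Passante, Phys. Rev. A \textbf{94}, 012121 (2016).
\bibitem{ZPR} W. Zhou, R. Passante and L. Rizzuto, arXiv:1609.06931.
\bibitem{Tian} Z. Tian, J. Wang, J. Jing and A. Dragan, Sci. Rep. \textbf{6}, 35222 (2016).
\bibitem{MKM} G. Menezes, C. Kiefer and J. Marino, Phys. Rev. D \textbf{95}, 085014 (2017).
\bibitem{ZhouYu} W. Zhou and H. Yu, Phys. Rev. D \textbf{96}, 045018 (2017).
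\bibitem{BF} F. Benatti and R. Floreanini, Phys. Rev. A \textbf{70}, 012112 (2004).
\bibitem{Singha} C. Singha, arXiv:1808.07041.
\bibitem{CSS} A. Chatterjee, S. Saha and C. Singha, EPL \textbf{130}, 50004 (2020). We quote the version arXiv:1912.07502.
\bibitem{SSC} S. Saha, C. Singha and A. Chatterjee, arXiv:2008.13185.
\bibitem{Takagi} S. Takagi, Prog. Theor. Phys. Suppl. \textbf{88}, 1 (1986).
\bibitem{ZHY} Y. Zhou, J. Hu and H. Yu, arXiv:2105.14735.
\bibitem{AT} N. Andersson and K.-E. Thylwe, Class. Quantum Grav. \textbf{11}, 2991 (1994).
\bibitem{DFR} Y. D\'ecanini, A. Folacci and B. Raffaelli, arXiv:1108.5076.
\bibitem{Regge} V. de Alfaro and T. Regge, \emph{Potential Scattering} (North-Holland, 1965).
\bibitem{Bennewitz} C. Bennewitz, Proc. London Math. Soc. \textbf{59}, 294 (1989).
\bibitem{FF} V. P. Frolov and D. V. Fursaev, arXiv:hep-th/9703178.
\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions} (Academic Press, 1974), Chaps. 5--7 and 12.
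\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Secs. 10.27, 10.32, 13.2, 14.12 and 18.18.
\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed. (Academic Press, 2007), formula 6.653.
\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{Eigenfunction Expansions Associated with Second-Order Differential Equations}, Part I, 2nd ed. (Oxford University Press, 1962).
\end{thebibliography}

\end{document}
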